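# Area entropy of $k$-surfaces and commensurability classes of surface subgroups

Claude

*Autonomous unpublished manuscript*

# Entropie d'aire des $k$-surfaces et classes de commensurabilité de sous-groupes de surfaces

**Abstract:** Alvarez–Lowe–Smith counted conjugacy classes of quasi-Fuchsian subgroups by the areas of their $k$-surfaces in closed 3-manifolds of sectional curvature at most $-1$. They showed that the growth rate is minimal precisely when the metric is hyperbolic, and they left open the corresponding problem for commensurability classes. We solve this problem. For every metric of sectional curvature less than $-k$, we prove that both growth rates exist as limits, that they are equal, and that they are given by a variational formula. We obtain the analogous equality for asymptotically Fuchsian subgroups. Finally, we show that, for $k$ close to $1$, the bound on sectional curvature can be replaced neither by a bound on scalar curvature nor by a normalization of volume.

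**Résumé :** Nous montrons que les classes de commensurabilité et les classes de conjugaison de sous-groupes quasi-fuchsiens, comptées selon l'aire de leurs $k$-surfaces, ont le même taux de croissance. Ceci résout un problème de rigidité soulevé par Alvarez–Lowe–Smith. Pour $k$ proche de $1$, l'hypothèse de courbure sectionnelle ne peut être remplacée par une hypothèse de courbure scalaire ou de volume.

## 1 - Introduction.

**1.1 - Counting commensurability classes.** Let $M:=\mathbb H^3/\Pi$ be a closed, oriented 3-manifold with hyperbolic metric $h_0$. Choose $k>0$, and let $h$ be a metric over $M$ of sectional curvature less than $-k$. By the work [19] of Labourie, every oriented Jordan curve $c$ in $\hat{\mathbb C}=\partial_\infty\mathbb H^3$ spans a unique embedded disk $\mathrm D_{k,h}(c)$ of constant extrinsic curvature $k$ with respect to $h$. We refer to Section 2 of [3] for this theory, whose normalization is recovered by rescaling $h$.

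Every quasi-Fuchsian subgroup $\Gamma\subseteq\Pi$ will be a closed surface group furnished with an invariant orientation of its limit set $\partial_\infty\Gamma$. Its *area* is
$$\mathrm A_{k,h}(\Gamma):=\mathrm{Area}_h(\mathrm D_{k,h}(\partial_\infty\Gamma)/\Gamma).$$
Two such subgroups are *commensurable* whenever their oriented limit sets lie in the same $\Pi$-orbit, so that, up to conjugacy, they share a subgroup of finite index. Let $N^{\rm conj}(A)$ and $N^{\rm com}(A)$ denote the numbers of conjugacy classes and of commensurability classes containing a subgroup of area at most $A$. Forgetting orientations changes these numbers by a factor of at most $2$.

Suppose that $0<k<1$ and that $h$ has sectional curvature at most $-1$. Building on the work [8] of Calegari–Marques–Neves on minimal surfaces, Alvarez–Lowe–Smith prove in [3] that
$$\liminf_{A\to\infty}\frac{\log N^{\rm conj}(A)}{A\log A}\geqslant\frac{1-k}{2\pi},\tag{1.1}$$
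and that equality characterizes hyperbolic metrics. They treat energy in place of area in [4]. In [3] and [8], strict inequality is obtained by counting the finite covers of a single surface, all of which lie in one commensurability class. In Section 1.1 of [3], rigidity for commensurability classes is singled out as the more geometric problem, and as one which was out of reach. Our main result solves it.

**Theorem 1.1.1**

*If $h$ has sectional curvature less than $-k$, then*
$$\lim_{A\to\infty}\frac{\log N^{\rm com}(A)}{A\log A}=\lim_{A\to\infty}\frac{\log N^{\rm conj}(A)}{A\log A}=\sup_\Gamma\frac{|\chi(\Gamma)|}{\mathrm A_{k,h}(\Gamma)}=:\mathrm E_k(h),\tag{1.2}$$
*where $\Gamma$ ranges over all quasi-Fuchsian subgroups. If $0<k<1$ and $h$ has sectional curvature at most $-1$, then $\mathrm E_k(h)\geqslant(1-k)/2\pi$, and equality holds exactly when $h$ is hyperbolic.*

We also treat the asymptotically Fuchsian count of Theorem 5.1.3 of [3]. Let $\mathrm{QS}(c)$ denote the least $K$ for which $c$ is a $K$-quasicircle. Define $N^{\rm conj}_K$, $N^{\rm com}_K$ and $\mathrm E_{k,K}(h)$ by retaining only those subgroups with $\mathrm{QS}(\partial_\infty\Gamma)\leqslant K$, and denote $\mathrm E^{\rm F}_k(h):=\lim_{K\downarrow1}\mathrm E_{k,K}(h)$.

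**Theorem 1.1.2**

*If $h$ has sectional curvature less than $-k$, then, for all $K>1$,*
$$\mathrm E^{\rm F}_k(h)\leqslant\liminf_{A\to\infty}\frac{\log N_K^{\rm com}(A)}{A\log A}\leqslant\limsup_{A\to\infty}\frac{\log N_K^{\rm conj}(A)}{A\log A}\leqslant \mathrm E_{k,K}(h).\tag{1.3}$$
*In particular, both growth rates tend to $\mathrm E_k^{\rm F}(h)$ as $K$ tends to $1$. If $0<k<1$ and $h$ has sectional curvature at most $-1$, then each term of (1.3) is at least $(1-k)/2\pi$, and equals this value exactly when $h$ is hyperbolic.*

**Remark 1.1.1.** For fixed finite $K$, we do not prove that the two middle terms of (1.3) coincide.

What is new here is the lower bound for commensurability classes. The formula for conjugacy classes follows readily from the counting results of Kahn–Marković [15] and Müller–Puchta [23] (c.f. Proposition 2.1 of [22] for minimal surfaces). The fact that the supremum detects hyperbolic metrics is taken from [3].

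Commensurability classes are counted by genus in [15], and in [13] for cusped manifolds. We borrow from [15] the idea of regluing covers of two surfaces along a common geodesic, variants of which appear in [20] and [2]. In those works, the surfaces are built from good pants. To reach the supremum in (1.2), we have to modify an *arbitrary* quasi-Fuchsian surface, whose limit set may be far from round.

**1.2 - The curvature hypothesis.** Metrics of sectional curvature at most $-1$ have scalar curvature at most $-6$ and, by [6], volume at most that of $h_0$. The entropy theorem [6] of Besson–Courtois–Gallot requires only a normalization of volume, and Lowe–Neves [21] bound minimal surface entropy from above using only a lower bound on scalar curvature. One might thus hope that (1.1) holds under one of these weaker hypotheses. This fails, even when both are imposed.

**Theorem 1.2.1**

*For every $M$, there exists $k_0<1$ with the following property. For all $k_0<k<1$, there exists a metric $h$ of sectional curvature less than $-k$, of constant scalar curvature less than $-6$, and of the same volume as $h_0$, such that*
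$$\mathrm E_k(h)<\frac{1-k}{2\pi}.$$

**1.3 - Structure of the paper.**

**A -** In Section 2, we introduce partners of limit sets, and we show that one partner yields the required number of commensurability classes.

**B -** In Section 3, we construct partners, first in general, and then with control of roundness.

**C -** In Section 4, we construct the metrics of Theorem 1.2.1. This section is not needed for the other two theorems.

**D -** In Section 5, we deduce the main results, and we extend the counting formulae to least areas.

## 2 - Patchworks.

**2.1 - Overview.** Unless stated otherwise, distances in $\mathbb H^3$ are hyperbolic and distances in $\hat{\mathbb C}$ are spherical. Let $\mathrm{QC}^+_*$ denote the set of oriented limit sets of quasi-Fuchsian subgroups of $\Pi$. For $c\in\mathrm{QC}_*^+$, let $\Gamma(c)$ denote its stabilizer, which is the largest quasi-Fuchsian subgroup with this limit set. The ratio
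$$e(c):=e_{k,h}(c):=|\chi(\Gamma)|/\mathrm A_{k,h}(\Gamma)$$
is the same for all finite-index subgroups $\Gamma$ of $\Gamma(c)$. Let $\sigma$ denote the sectional curvature of $h$ along the tangent planes of $S:=\mathrm D_{k,h}(c)/\Gamma$. Gauss' equation and the Gauss–Bonnet theorem yield
$$2\pi e(c)+k=\frac1{\mathrm{Area}_h(S)}\int_S|\sigma|\,d\mathrm A_h.\tag{2.1}$$

Let $\gamma\in\Gamma(c)$ be non-trivial, with repelling and attracting fixed points $\gamma_-$ and $\gamma_+$. We denote by $c^+$ the closed arc of $c$ running from $\gamma_-$ to $\gamma_+$, and by $c^-$ the closed arc running from $\gamma_+$ to $\gamma_-$.

**Definition 2.1.1**

*Given $c_0,c_1\in\mathrm{QC}_*^+$, we say that $c_1$ is a partner of $c_0$ whenever, for some non-trivial $\gamma\in\Gamma(c_0)\cap\Gamma(c_1)$,*

*(1) $c_i^+\cap c_j^-=\{\gamma_-,\gamma_+\}$ for all $i,j\in\{0,1\}$; and*

*(2) $c_0^-\neq c_1^-$.*

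*We then denote by $c_{ij}$ the Jordan curve $c_i^+\cup c_j^-$.*

Let $\mathcal R$ denote the compact set of round circles and singletons in $\hat{\mathbb C}$. We measure how far a Jordan curve is from being round by
$$\rho(c):=\sup_{g\in\mathrm{PSL}(2,\mathbb C)}\ \min_{C\in\mathcal R}\ d_{\rm Haus}(gc,C).$$

**Theorem 2.1.2**

*Let $c_1$ be a partner of $c_0$, and choose $\rho_0>\max_{i,j}\rho(c_{ij})$. Let $N(A)$ denote the number of commensurability classes containing a subgroup $\Gamma$ with $\mathrm A_{k,h}(\Gamma)\leqslant A$ and $\rho(\partial_\infty\Gamma)\leqslant\rho_0$. Then*
$$\liminf_{A\to\infty}\frac{\log N(A)}{A\log A}\geqslant e(c_0).$$

Theorem 2.1.2 is proven in Section 2.4.

**2.2 - Quasi-isometric planes.** Fix $o\in\mathbb H^2$. For $\Lambda\geqslant1$, let $\mathcal Q_\Lambda$ denote the space of $\Lambda$-Lipschitz maps $F:\mathbb H^2\to\mathbb H^3$ such that $d(Fx,Fy)\geqslant d(x,y)/\Lambda-\Lambda$, with the compact-open topology. We use the following standard facts (see [9]).

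(Q1) The maps $F\in\mathcal Q_\Lambda$ sending $o$ into a given compact set form a compact set. Each $F$ extends to an embedding of $\partial_\infty\mathbb H^2$ in $\hat{\mathbb C}$, which depends continuously on $F$ in the uniform topology. We denote its oriented image by $c_F$.

(Q2) The Hausdorff distance between $F(\mathbb H^2)$ and the union of all geodesics with both ends in $c_F$ is bounded in terms of $\Lambda$.

(Q3) For all $\Lambda$, there exist $r$ and $\Lambda'$ such that any map which agrees over each ball of radius $r$ with some element of $\mathcal Q_\Lambda$ belongs to $\mathcal Q_{\Lambda'}$.

We first express area as the integral of an almost local quantity.

**Lemma 2.2.1**

*There exists a bounded, continuous function $\Phi:\mathcal Q_\Lambda\times\mathbb H^2\to[0,\infty[$ such that*

*(1) $\Phi(\alpha F\phi,x)=\Phi(F,\phi x)$ for all $\alpha\in\Pi$ and $\phi\in\mathrm{PSL}(2,\mathbb R)$;*

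*(2) for all $\varepsilon>0$, there exists $r>0$ such that $|\Phi(F,x)-\Phi(F',x)|<\varepsilon$ whenever $F=F'$ over $B_r(x)$; and*

*(3) if $F$ lifts a map from a closed, oriented hyperbolic surface $T$ into $M$, then $\pi_1(T)$ is sent isomorphically onto a quasi-Fuchsian subgroup $\Gamma$, and*
$$\mathrm A_{k,h}(\Gamma)=\int_T\Phi(F,x)\,dx.$$

**Proof:** Denote $D_F:=\mathrm D_{k,h}(c_F)$. We claim that $D_F$ lies within a uniform distance $R$ of $F(\mathbb H^2)$. Otherwise, after translating by $\Pi$, we find a sequence $(F_n)$ whose images leave every compact set, whilst the disks $D_{F_n}$ all meet a fixed compact set. By (Q2), a subsequence of $(c_{F_n})$ shrinks to a point. By Lemmas 2.5.1 and 2.5.2 of [3], the corresponding disks converge to this ideal point, which is absurd.

Denote $\psi(x,p):=\max(R+1-d(Fx,p),0)$, and define
$$\Phi(F,x):=\int_{D_F}\frac{\psi(x,p)}{\int_{\mathbb H^2}\psi(y,p)\,dy}\,d\mathrm A_h(p).$$
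The denominator is uniformly positive. By Theorem 2.1.1 and Lemma 2.2.4 of [3], the properly embedded disk $D_F$ depends continuously on $F$ in the $C^\infty_{\rm loc}$ sense, so that $\Phi$ is continuous. Property (1) is clear, and boundedness follows by (Q1) and compactness of $M$.

If (2) failed, then (1) and (Q1) would yield two sequences in $\mathcal Q_\Lambda$ with a common limit along which the values of $\Phi(\cdot,o)$ remain $\varepsilon$ apart. This contradicts continuity. In (3), the first assertion holds because $F$ is an equivariant quasi-isometric embedding. The formula follows upon applying Fubini's theorem over $(\mathbb H^2\times D_F)/\Gamma$. $\square$

**2.3 - Cutting and gluing.** Let $c_0$, $c_1$ and $\gamma$ be as in Definition 2.1.1. By Scott's theorem [25], each $\Gamma(c_i)$ has a finite-index subgroup $\Gamma_i=\pi_1(S_i)$ in which $\gamma$ is represented by a simple closed curve. After passing to a double cover, we may suppose that this curve is non-separating. We furnish $S_i$ with the orientation determined by $c_i$, and with a hyperbolic metric in which this curve is a geodesic of length $1$.

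We normalize the actions of $\Gamma_0$ and $\Gamma_1$ on $\mathbb H^2$ so that $\gamma$ acts in both as the unit translation along one oriented geodesic $\ell$ passing through $o$. Choose $\Gamma_i$-equivariant Lipschitz maps $F_i:\mathbb H^2\to\mathbb H^3$ which restrict over $\ell$ to the same parametrization of the axis of $\gamma$. These are quasi-isometric embeddings. Label the half-planes bounded by $\ell$ so that $F_i$ sends the ideal boundary of $\mathbb H^\pm$ to $c_i^\pm$. Let $F_{ij}$ be the map equal to $F_i$ over $\mathbb H^+$ and to $F_j$ over $\mathbb H^-$.

**Lemma 2.3.1**

*Each $F_{ij}$ is a Lipschitz quasi-isometric embedding with limit set $c_{ij}$.*

**Proof:** Denote $F:=F_{ij}$. Given $x\in\mathbb H^+$ and $y\in\mathbb H^-$, choose $z\in[x,y]\cap\ell$. It suffices to bound $d(Fx,Fz)+d(Fz,Fy)-d(Fx,Fy)$ from above. Suppose that this quantity diverges along $(x_n,y_n,z_n)$. After applying powers of $\gamma$, we may suppose that $(z_n)$ is bounded. Then $(Fx_n)$ and $(Fy_n)$ subconverge to a common ideal point, which lies in $c_i^+\cap c_j^-=\{\gamma_-,\gamma_+\}$. Thus $(x_n)$ and $(y_n)$ subconverge to the same end of $\ell$. This is absurd, since $[x_n,y_n]$ contains $z_n$. $\square$

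Now choose $L>0$. The elements $g\in\Gamma_i$ such that $d(\ell,g\ell)\leqslant L$ form finitely many double cosets of $\langle\gamma\rangle$. Since $\langle\gamma\rangle$ is separable [25], $S_i$ has a finite cover $S_i^L$ containing the simple geodesic $\ell/\langle\gamma\rangle$, and for which distinct lifts of this geodesic to $\mathbb H^2$ are more than $L$ apart. This geodesic remains non-separating, since its image in $H_1(S_i)$ is non-zero. Since it has a collar of width $L/2$, the number $\chi_L:=|\chi(S_0^L)|$ tends to infinity with $L$.

Let $W_i$ be the connected surface obtained by cutting $S_i^L$ along this geodesic. It has a *positive* boundary circle, coming from the side $\mathbb H^+$, and a *negative* one. Both are parametrized by $\ell/\langle\gamma\rangle$. We define a *piece* to be a connected finite cover of $W_0$ or $W_1$ which is trivial over the boundary. We define an *$L$-patchwork* to be a closed, connected surface $T$ obtained from finitely many pieces by gluing positive circles to negative circles according to their parametrizations.

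Such a surface is oriented and hyperbolic. The maps $F_0$ and $F_1$ induce a map $T\to M$, and we denote a lift of this map by $F_T:\mathbb H^2\to\mathbb H^3$.

**Lemma 2.3.2**

*There exists $\Lambda$ such that, for all sufficiently large $L$ and for every $L$-patchwork $T$, $F_T\in\mathcal Q_\Lambda$ and $\rho(c_{F_T})\leqslant\rho_0$.*

**Proof:** Over each lifted piece, $F_T$ has the form $\alpha F_i\phi$, with $\alpha\in\Pi$ and $\phi\in\mathrm{PSL}(2,\mathbb R)$. For two adjacent lifted pieces, we may choose the same $\phi$, sending their common boundary to $\ell$. The two elements $\alpha$ then coincide, since $F_0=F_1$ over $\ell$ and $\Pi$ acts freely. Over the union of these two pieces, we thus have
$$F_T=\alpha F_{ij}\phi.\tag{2.2}$$
Every ball of radius $L/2$ lies in such a union. The first assertion now follows by Lemma 2.3.1 and (Q3). We take $\Lambda$ large enough that each $F_{ij}$ also lies in $\mathcal Q_\Lambda$.

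If the second assertion fails, then there exist $L_n\to\infty$, $L_n$-patchworks $T_n$, and Möbius maps $g_n$, such that the limit set of $g_nF_{T_n}$ lies at distance at least $\rho_0$ from $\mathcal R$. These curves do not shrink to points. By (Q2), we may therefore reparametrize so that $(g_nF_{T_n}(o))$ is bounded. By (2.2) and (Q1), these curves have, along a subsequence, the same limit as a sequence of Möbius images of some $c_{ij}$. Hence $\rho(c_{ij})\geqslant\rho_0$, which is absurd. $\square$

**2.4 - Counting patchworks.** Let $U\subseteq\mathbb H^+$ be the lift of $W_0$ adjacent to $\ell$, and let $G=\pi_1(W_0)\subseteq\Gamma_0$ be its group of deck transformations. For every prime $n$, let $\mathcal H_n$ denote the set of index $n$ subgroups of $G$ containing all conjugates of both boundary loops. These correspond to the index $n$ subgroups of the fundamental group of the closed surface obtained by capping off $W_0$, whose Euler characteristic is $2-\chi_L$. By the Müller–Puchta formula [23], for fixed large $L$,
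$$\#\mathcal H_n\sim2n\,(n!)^{\chi_L-2}.\tag{2.3}$$

For $H\in\mathcal H_n$, the piece $U/H$ has $n$ positive and $n$ negative circles. We glue one copy of $W_1$ to the positive circle covered by $\ell$ and to any one of the negative circles. We pair off the remaining circles arbitrarily. Let $T_H$ denote the resulting patchwork, and let $F_H$ denote the lift which agrees with $F_0$ over $U$. Let $\Gamma_H$ and $c_H$ denote the corresponding quasi-Fuchsian subgroup and limit set.

**Lemma 2.4.1**

*For all sufficiently large $L$, for every prime $n$, and for all $H\in\mathcal H_n$,*
$$\Gamma(c_H)\cap G=H.$$
*In particular, the map $H\mapsto c_H$ is injective.*

**Proof:** The group $\Gamma(c_H)\cap G$ contains $H$. Since $n$ is prime, it is equal either to $H$ or to $G$. Choose $g\in G\setminus H$. Since $U/H$ is trivial over the boundary, $g\ell$ and $\ell$ cover distinct positive circles of this piece. Thus $W_1$ lies across $\ell$, whilst $U/H$ itself lies across $g\ell$. By (2.2), over $B_L(o)$,
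$$F_H=F_{01}\qquad\text{and}\qquad g^{-1}F_Hg=F_{00}.$$
By (Q1), as $L$ tends to infinity, $c_H$ tends to $c_{01}$ and $g^{-1}c_H$ tends to $c_{00}$, uniformly in $n$, $H$ and $g$. These two limits are distinct, by Definition 2.1.1. For large $L$, $g$ therefore does not preserve $c_H$, and the result follows. $\square$

**Lemma 2.4.2**

*For fixed large $L$, every $\Pi$-orbit contains at most $O(n)$ of the curves $(c_H)_{H\in\mathcal H_n}$.*

**Proof:** Fix $H$, and suppose that $\alpha c_{H'}=c_H$ for some $\alpha\in\Pi$. By (Q2), the point $\alpha F_0(o)=\alpha F_{H'}(o)$ lies within a uniform distance of $F_H(\mathbb H^2)$. Since $T_H$ is covered by $O(n)$ unit balls, and since $F_H$ is $\Lambda$-Lipschitz, this leaves $O(n)$ possibilities for the coset $\Gamma_H\alpha$. This coset determines $c_{H'}=\alpha^{-1}c_H$. $\square$

**Proof of Theorem 2.1.2:** Choose $\varepsilon>0$, and let $r$ be as in Lemma 2.2.1. At points of $U$ lying at distance greater than $r$ from $\partial U$, the functions $\Phi(F_H,\cdot)$ and $\Phi(F_0,\cdot)$ differ by at most $\varepsilon$. The remaining points project to a subset of $U/H$ of area at most $2n\sinh(r)$. The surface $W_0$ has area $2\pi\chi_L$, and the integral of $\Phi(F_0,\cdot)$ over it is $\chi_L/e(c_0)$. Hence
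$$\mathrm A_{k,h}(\Gamma_H)\leqslant n\chi_L\big(e(c_0)^{-1}+2\pi\varepsilon\big)+\big(2n\sinh(r)+\mathrm{Area}(W_1)\big)\sup\Phi.$$
Taking first $L$ and then $n$ large, we obtain, for all $H\in\mathcal H_n$,
$$\mathrm A_{k,h}(\Gamma_H)\leqslant A_n:=n\chi_L\big(e(c_0)^{-1}+7\varepsilon\big).$$
By (2.3) and Lemmas 2.3.2, 2.4.1 and 2.4.2,
$$\log N(A_n)\geqslant(\chi_L-2)\log(n!)-O(1).$$
Since the ratio of consecutive primes tends to $1$, Stirling's formula yields
$$\liminf_{A\to\infty}\frac{\log N(A)}{A\log A}\geqslant\frac{1-2/\chi_L}{e(c_0)^{-1}+7\varepsilon}.$$
We conclude by letting $L$ tend to infinity and then $\varepsilon$ to zero. $\square$

## 3 - Partners.

**3.1 - Overview.** We prove two existence results, by independent methods.

**Theorem 3.1.1**

*Every element of $\mathrm{QC}_*^+$ has a partner.*

Theorem 3.1.1 is proven in Section 3.2.

**Theorem 3.1.2**

*For all $\rho_0>0$, there exists $K_0>1$ such that every $c_0\in\mathrm{QC}_*^+$ with $\mathrm{QS}(c_0)\leqslant K_0$ has a partner satisfying $\max_{i,j}\rho(c_{ij})<\rho_0$.*

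Theorem 3.1.2 is proven in Section 3.3.

**3.2 - General quasicircles.** We will find the partner in the conformal boundary of an auxiliary Kleinian group. We require the following results.

(a) Scott [25]. Let $H$ be a finitely generated subgroup of a closed surface group, and let $Y$ be a finite set disjoint from $H$. There exists a finite-index subgroup which contains $H$, which avoids $Y$, and in whose surface $H$ is carried by a compact incompressible subsurface.

(b) Gitik, Theorem 1 of [12]. Let $\Gamma$ and $\Gamma'$ be quasiconvex subgroups of a hyperbolic group, and denote $H:=\Gamma\cap\Gamma'$. There exists $C$ with the following property. If $G_0\subseteq\Gamma$ and $G'\subseteq\Gamma'$ are quasiconvex, contain $H$, and contain no other elements of length less than $C$, then $\langle G_0,G'\rangle$ is quasiconvex and is the amalgam $G_0*_HG'$.

(c) Stallings, see Proposition 2.3.1 of [10]. If the fundamental group of a compact, orientable 3-manifold splits non-trivially, then this manifold contains a two-sided incompressible surface, not parallel to the boundary, whose fundamental group lies in a conjugate of an edge group.

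**Proof of Theorem 3.1.1:** Choose $c_0\in\mathrm{QC}^+_*$. By [14] (see also Theorem 4.1.1 of [3]), every round circle is a limit of elements of $\mathrm{QC}_*^+$. Some $c'\in\mathrm{QC}_*^+$ therefore meets both components of $\hat{\mathbb C}\setminus c_0$.

Denote $H:=\Gamma(c_0)\cap\Gamma(c')$. Being an intersection of quasiconvex subgroups, $H$ is quasiconvex, with limit set $c_0\cap c'$. This is a non-empty, proper subset of $c_0$, so that $H$ is finitely generated, non-trivial, and of infinite index in $\Gamma(c_0)$. By (a) and (b), there exist finite-index subgroups $G_0\subseteq\Gamma(c_0)$ and $G'\subseteq\Gamma(c')$ which generate a convex cocompact group $G=G_0*_HG'$, and such that $H$ is carried by a proper subsurface of the surface of $G_0$.

Let $\delta\in G_0$ represent a boundary curve of this subsurface. The group $G_0$ splits non-trivially over $\langle\delta\rangle$, with $H$ contained in a vertex group $V$. Upon replacing $V$ with $V*_HG'$, we obtain a non-trivial splitting of $G$ over $\langle\delta\rangle$. On the other hand, $G$ does not split over the trivial group. Indeed, in any action on a tree with trivial edge stabilizers, the surface groups $G_0$ and $G'$ each fix a vertex, and these vertices coincide because $H$ is non-trivial.

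Let $\Omega$ denote the domain of discontinuity of $G$. The manifold $(\mathbb H^3\cup\Omega)/G$ is compact, orientable and irreducible, and, by the preceding paragraph, it contains no essential disk. The surface given by (c) has cyclic fundamental group, and is thus an annulus. Consequently, some non-trivial power $\gamma$ of $\delta$ preserves a component $\Omega_1$ of $\Omega$.

Since the boundary of this manifold is incompressible, the stabilizer of $\Omega_1$ in $G$ is a closed surface group acting cocompactly on $\Omega_1$. Its limit set $c_1$ is not the whole sphere, so that it is quasi-Fuchsian, by the theorems of Thurston and Bonahon [7]. By cocompactness, $\Omega_1$ is a whole component of $\hat{\mathbb C}\setminus c_1$. Since $\Omega_1$ avoids both $c_0$ and $c'$, it is strictly contained in a component $\Omega_0$ of $\hat{\mathbb C}\setminus c_0$. In particular, $c_0$ and $c_1$ are distinct as sets.

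Join $\gamma_-$ to $\gamma_+$ by a simple arc with interior in $\Omega_1$. This arc cuts each of the closed disks $\overline\Omega_1\subseteq\overline\Omega_0$ into two parts, and each part of $\overline\Omega_1$ lies in the part of $\overline\Omega_0$ on the same side. Orient $c_1$ so that $c_0^+$ and $c_1^+$ lie on the same side. Condition (1) of Definition 2.1.1 then holds. Condition (2) holds after replacing $\gamma$ with $\gamma^{-1}$ if necessary. $\square$

**3.3 - Nearly round quasicircles.** We first compare our two measures of roundness.

**Lemma 3.3.1**

*For every sequence $(c_n)$ of quasicircles, $\rho(c_n)\to0$ if and only if $\mathrm{QS}(c_n)\to1$.*

**Proof:** If $\mathrm{QS}(c_n)\to1$, then $\rho(c_n)\to0$ by compactness of normalized quasiconformal maps.

Conversely, suppose that $\rho(c_n)\to0$, and let $\phi_n$ be a Riemann map from the unit disk onto one side of $c_n$. By the Ahlfors–Weill theorem [1], it suffices to show that the hyperbolic supremum norms of the Schwarzian derivatives $S\phi_n$ tend to zero. Otherwise, after extracting a subsequence and composing with Möbius maps on both sides, we may suppose that $\infty\in c_n$, that $\phi_n(0)=0$, that $\phi_n'(0)=1$, and that $|S\phi_n(0)|$ is bounded away from zero. Then $(\phi_n)$ subconverges to a univalent map $\phi$, and $(c_n)$ subconverges to a round circle. By Carathéodory's kernel theorem, the image of $\phi$ is a round disk. Hence $S\phi=0$, which is absurd. $\square$

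A nearly round quasicircle may still spiral through a large angle about a long geodesic. We now find a closed geodesic along which this does not happen. For $\tau\in\mathbb C$, denote $a_\tau(z):=e^\tau z$. Suppose that $\gamma\in\Pi$ and $g\in\mathrm{PSL}(2,\mathbb C)$ satisfy $g^{-1}\gamma g=a_\tau$, with $\mathrm{Re}(\tau)>0$. We say that a $\gamma$-invariant curve $c$ is *$\delta$-flat along $(\gamma,g)$* whenever
$$d_{\rm Haus}(a_{-s}g^{-1}c,\hat{\mathbb R})\leqslant\delta\qquad\text{for all }0\leqslant s\leqslant\mathrm{Re}(\tau).$$

**Lemma 3.3.2**

*For all $\delta>0$, there exists $K_0>1$ with the following property. For all $c\in\mathrm{QC}_*^+$ with $\mathrm{QS}(c)\leqslant K_0$, and for all $\varepsilon,R_0>0$, there exist $\gamma\in\Gamma(c)$ and $g$ such that $c$ is $\delta$-flat along $(\gamma,g)$, and $|\tau-2R|<\varepsilon$ for some integer $R\geqslant R_0$.*

**Proof:** Let $Z$ be the set of Möbius maps $g$ such that $g^{-1}c$ contains $0$ and $\infty$ and avoids the open lower half-plane. It is non-empty, since some round disk in the complement of $c$ touches $c$ at two points. It is closed, and it is invariant under $\Gamma(c)$ on the left and under $(a_s)_{s\in\mathbb R}$ on the right. Since $\Gamma(c)$ acts cocompactly on the convex hull of $c$, the quotient $\Gamma(c)\backslash Z$ is compact.

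The only round circle through $0$ and $\infty$ which avoids the lower half-plane is $\hat{\mathbb R}$. By compactness, if $K_0$ is close enough to $1$, then $d_{\rm Haus}(g^{-1}c,\hat{\mathbb R})\leqslant\delta/2$ for all $g\in Z$.

We apply Birkhoff's recurrence theorem to the action of $a_2$ on $\Gamma(c)\backslash Z$. This yields $g\in Z$, elements $\gamma_n\in\Gamma(c)$, integers $R_n\to\infty$, and Möbius maps $u_n\to\mathrm{Id}$, such that $g^{-1}\gamma_ng=a_{2R_n}u_n$. This map has a repelling fixed point $p_n\to0$, with multiplier $e^{2R_n+o(1)}$, and an attracting fixed point $q_n$, with $e^{-2R_n}q_n\to\infty$. Denote
$$v_n(z):=\frac{z+p_n}{1+z/q_n}.$$
Then $(gv_n)^{-1}\gamma_n(gv_n)=a_{\tau_n}$, with $\tau_n-2R_n\to0$. Furthermore, $a_{-s}v_na_s$ tends to the identity uniformly over $0\leqslant s\leqslant2R_n+1$. Since $ga_s\in Z$ for all $s$, the pair $(\gamma_n,gv_n)$ has the desired properties for large $n$. $\square$

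The next lemma records what we need from the theory of good pants.

**Lemma 3.3.3**

*For all $\delta>0$, there exist $\varepsilon,R_0>0$ with the following property. If $\gamma\in\Pi$ and $g^{-1}\gamma g=a_\tau$, where $|\tau-2R|<\varepsilon$ for some integer $R\geqslant R_0$, then there exists $c\in\mathrm{QC}_*^+$, with $\gamma\in\Gamma(c)$ and $\mathrm{QS}(c)\leqslant1+\delta$, which is $\delta$-flat along $(\gamma,g)$.*

**Proof:** We use two known facts, valid for $\varepsilon$ small and $R$ large.

The first is due to Kahn–Marković [14] (see Theorems 2.9 and 2.10 and Section 3 of [20]). There exists a closed, oriented surface in $M$, glued from $(R,\varepsilon)$-good pants with nearly unit shears, whose feet are $\varepsilon$-dense in the unit normal bundle of every closed geodesic of complex length within $\varepsilon$ of $2R$. Its limit set is a $(1+O(\varepsilon))$-quasicircle.

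The second is due to Kahn–Wright (Theorems A.17 and A.18 of [16]). Frame each lifted cuff of this surface using its tangent and the slowly turning normal field through the feet of an adjacent pair of pants. This field turns by $O(\varepsilon)$ in one period. There exist a Fuchsian model surface and a map $E$ from the frames along its lifted cuffs onto the above frames with the following property. For every $D$, provided that $R$ is large, $E$ changes the relative position of any two frames at distance at most $D$ by at most $C(D)\varepsilon$.

Consider now the standard frame at the point $(0,1)$ of upper half-space, with vertical tangent and with normal pointing towards $1$. By the first fact, some lift of the surface has the axis of $\gamma$ as a cuff, with a foot within $\varepsilon$ of the image of this normal under $g$. Let $c$ be its limit set, so that $\gamma\in\Gamma(c)$. For $0\leqslant s\leqslant\mathrm{Re}(\tau)$, the image of the standard frame under $ga_s$ lies within $O(\varepsilon)$ of some frame $E(u)$ of this cuff.

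Move both $u$ and $E(u)$ to the standard frame by isometries. Then $E$ is defined over a uniformly coarsely dense subset of the plane spanned by $\hat{\mathbb R}$. It tends to the inclusion over bounded sets as $\varepsilon\to0$ and $R\to\infty$. By the coarse versions of (Q3) and (Q1), it is a quasi-isometric embedding with uniform constants, and its limit set tends to $\hat{\mathbb R}$. This is uniform in $\gamma$, $g$ and $s$, and the result follows. $\square$

**Proof of Theorem 3.1.2:** It suffices to consider a sequence of curves $c_0$ with $\mathrm{QS}(c_0)\to1$, and to construct partners with $\rho(c_{ij})\to0$. We suppress the index of the sequence. Lemmas 3.3.2 and 3.3.3 yield $\delta\to0$, pairs $(\gamma,g)$ with $|\mathrm{Im}(\tau)|\leqslant\delta$ and $\mathrm{Re}(\tau)\geqslant1$, and curves $c_1$ with $\mathrm{QS}(c_1)\to1$, such that $c_0$ is $\delta$-flat along $(\gamma,g)$ and $c_1$ is $\delta$-flat along $(\gamma,ga_{5i\delta})$.

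We work in the coordinate in which $g=\mathrm{Id}$. Consider the spiral sectors
$$\Sigma(\vartheta):=\{e^{s\tau+i\varphi}\mid s\in\mathbb R,\ |\varphi-\vartheta|\leqslant2\delta\}.$$
By flatness and $\gamma$-invariance, one open arc of $c_0\setminus\{0,\infty\}$ lies in $\Sigma(0)$ and the other lies in $\Sigma(\pi)$. Likewise, those of $c_1$ lie in $\Sigma(5\delta)$ and $\Sigma(\pi+5\delta)$. These four sectors are disjoint, so that $c_1$ is a partner of $c_0$. We orient it so that $c_0^+$ and $c_1^+$ lie in neighbouring sectors.

By Lemma 3.3.1, $\rho(c_{00})$ and $\rho(c_{11})$ tend to zero. By symmetry, it remains to treat $c_{01}$. Consider any sequence of Möbius maps $x$. After extraction, the arcs $xc_i^\pm$ converge to compact sets $C_i^\pm$, and the points $x(0)$ and $x(\infty)$ converge to points $p$ and $q$. We must show that $C_0^+\cup C_1^-\in\mathcal R$.

Suppose first that $p\neq q$. Then $x=ya_{s\tau}$, with $s$ real and $y$ bounded. The map $a_{s\tau}$ preserves the sectors, which shrink to the two real half-lines. Thus $C_0^+\cup C_1^-$ is a round circle.

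Suppose now that $p=q$. Since the curves $xc_i$ are uniform quasicircles, for each $i$, one of $C_i^+$ and $C_i^-$ is equal to $\{p\}$. The other is then the limit of $xc_i$. Thus all four sets lie in $\mathcal R$, and it suffices to show that one of $C_0^+$ and $C_1^-$ is equal to $\{p\}$. Otherwise, there exist $z\in c_0^+$ and $w\in c_1^-$ whose images under $x$ stay away from $p$. By invariance of the cross-ratio, $z/w\to1$. This is absurd, since $z$ and $w$ lie in almost opposite sectors. $\square$

## 4 - Perturbations of the hyperbolic metric.

**4.1 - Overview.** When $k$ is close to $1$, all quasi-Fuchsian $k$-surfaces resemble horospheres and therefore equidistribute. This allows us to estimate the second variation of all their areas at once.

**Theorem 4.1.1**

*There exist $m>0$ and a smooth family $(h_t)$ of metrics passing through $h_0$ such that, for all small $t>0$, with $k_t:=1-mt$,*

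*(1) $h_t$ has sectional curvature less than $-k_t$;*

*(2) $h_t$ has the same volume as $h_0$, and has constant scalar curvature less than $-6$; and*

*(3) $2\pi e_{k_t,h_t}(c)\leqslant1-k_t-t^2$ for all $c\in\mathrm{QC}_*^+$.*

We define the family here, and we complete the proof in Section 4.3. All geometric quantities will refer to $h_0$ unless stated otherwise. Let $FM$ denote the bundle of oriented orthonormal frames $(e_1,e_2,e_3)$, let $\mu$ denote its Haar probability measure, and let $\|\cdot\|$ denote the norm of $L^2(\mu)$. We view components of tensors as functions over $FM$. The indices $i$ and $j$ will range over $\{1,2\}$.

The operator $(\mathrm{curl}f)_{ab}:=\sum_{c,d}\epsilon_{acd}\nabla_cf_{db}$ is formally self-adjoint. It preserves the infinite-dimensional space of trace-free, divergence-free, symmetric 2-tensors, and over this space $\mathrm{curl}^2=\nabla^*\nabla-3$. After reversing the orientation of $M$ if necessary, we may thus choose such a tensor $f$ with
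$$\mathrm{curl}f=\lambda f,\qquad\nabla^*\nabla f=(\lambda^2+3)f,\qquad\|f\|=1,\tag{4.1}$$
where $\lambda\geqslant1$ is as large as we wish. We write $O_*$ for estimates whose constants are universal, and in particular independent of $f$.

By the implicit function theorem, $h_0+tf$ is conformal to a metric $h_t$, depending smoothly on $t$, which has constant scalar curvature and the same volume as $h_0$. Since $f$ changes neither quantity to first order,
$$h_t=h_0+tf+t^2f'+O(t^3).$$
The volume constraint gives $\int\mathrm{tr}(f')d\mu=1/2$. By Theorem 4.60 of [5], the second derivative at $t=0$ of the mean scalar curvature is
$$\|f\|^2-\tfrac12\|\nabla f\|^2=-\tfrac12(\lambda^2+1).$$
This proves (2).

**4.2 - Nearly horospherical surfaces.** Consider a surface with unit normal $e_3$ and shape operator $B=\nabla e_3$. Its extrinsic curvature with respect to $h_t$ is $J\det(B+C)$, where
$$J:=\frac{\det(h_t(e_a,e_b))_{a,b\leqslant3}}{\big(\det(h_t(e_i,e_j))_{i,j\leqslant2}\big)^2},\qquad C_{ij}:=-h_0\big((\nabla^{h_t}-\nabla)_{e_i}e_j,e_3\big).$$
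These functions over $FM$ have the expansions
$$J=1+2tf_{33}+t^2J'+O(t^3),\qquad C=t\theta+t^2C'+O(t^3),\tag{4.2}$$
where
$$\theta_{ij}:=\tfrac12(\nabla_3f_{ij}-\nabla_if_{j3}-\nabla_jf_{i3}),\qquad\mathrm{tr}(\theta)=\tfrac12\nabla_3f_{33}.$$
Here $J'$ is the sum of a linear form in $f'$ and a quadratic form in $f$. Likewise, $\mathrm{tr}(C')$ is the sum of a linear form in $\nabla f'$, which is odd in $e_3$, and a bilinear form in $(f,\nabla f)$. All coefficients are universal, so that
$$\int\big(J'+\mathrm{tr}(C')\big)d\mu=O_*(\lambda).\tag{4.3}$$

We now fix $m$ so large that, for small $t>0$, (1) holds and $|J\det(B+C)-\det(B)|\leqslant mt/2$ whenever $|B|\leqslant2$.

Let $t_n\downarrow0$ and $c_n\in\mathrm{QC}_*^+$ be arbitrary sequences. We often write $t$ for $t_n$. Denote $D_n:=\mathrm D_{k_t,h_t}(c_n)$ and $S_n:=D_n/\Gamma(c_n)$. By Theorem 2.4.1 of [3], $D_n$ bounds an $h_t$-convex set $Y_n$ whose ideal boundary is the closure of one side of $c_n$. Let $B$ be the shape operator of $D_n$ for the outward normal, and let $\langle\cdot\rangle_n$ denote the mean over the frame bundle of $S_n$.

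**Lemma 4.2.1**

*The supremum of $|B-I|$ over $D_n$ tends to zero.*

**Proof:** Choose $p_n\in D_n$. After translating by $\Pi$ and extracting a subsequence, we may suppose that $p_n\to p$, and that $(Y_n)$ converges in $\mathbb H^3\cup\hat{\mathbb C}$ to a convex set $Y$. We apply Labourie's compactness theorem [18], in which the metric and the prescribed curvature may vary in smoothly convergent sequences (see Section 1.1 of [26]). As in Lemma 2.2.4 of [3], either $Y$ is a complete geodesic, or $(D_n)$ converges smoothly to its boundary. In the latter case, this boundary is complete and flat, and is therefore a horosphere or an equidistant tube about a geodesic [24]. Since horospheres satisfy $B=I$, it suffices to exclude geodesics and tubes.

In both cases, $Y$ has exactly two ideal points $\xi$ and $\eta$. The connected sets $\partial_\infty Y_n$ subconverge to one of them, say $\xi$. Let $\mathcal P$ be a closed half-space containing $\eta$, bounded by a plane orthogonal to the geodesic $(\xi,\eta)$. For large $n$, $Y_n\cap\mathcal P$ is a compact subset of $\mathbb H^3$. It contains points tending to $\eta$, whilst its intersection with the bounding plane remains bounded. The $h_t$-distance to $p$ thus attains its maximum over this set at a point of $D_n$ interior to $\mathcal P$. At this point, $D_n$ touches an $h_t$-sphere from the inside. By (1), its extrinsic curvature there exceeds $k_t$, which is absurd. $\square$

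By the choice of $m$, it follows that, for large $n$,
$$mt/2\leqslant1-\det(B)\leqslant3mt/2.\tag{4.4}$$

**Lemma 4.2.2**

*Denote $b:=(B-I)/t$. The means $\langle|b|^2\rangle_n$ are bounded.*

**Proof:** For large $n$, $Y_n$ is also $h_0$-convex. The outward normal rays thus identify $D_n$ equivariantly with a component $\Omega_n$ of $\hat{\mathbb C}\setminus c_n$. We use Epstein's formulae ([11], see also [17]). The metric $\hat g:=h_0((I+B)\cdot,(I+B)\cdot)$ is conformal over $\Omega_n$, say $\hat g=e^{2\phi}|dz|^2$. Its curvature is $\hat\kappa=(\det(B)-1)/\det(I+B)$, and the operator $\hat B:=(I+B)^{-1}(I-B)$ satisfies
$$\hat g(\hat B\cdot,\cdot)=4\mathrm{Re}\big((\phi_{zz}-\phi_z^2)dz^2\big)-\hat\kappa\hat g.\tag{4.5}$$

Write $\hat g=t^{-1}e^{2w}g_P$, where $g_P$ is the Poincaré metric of $\Omega_n$. With respect to $g_P$,
$$\Delta w=(-\hat\kappa/t)e^{2w}-1.$$
By (4.4), $-\hat\kappa/t$ is pinched between positive constants. The maximum principle over the closed surface $S_n$ bounds $w$, and hence $\Delta w$, uniformly in $n$. Interior estimates then bound $\nabla w$, and Bochner's formula bounds the mean square of $\mathrm{Hess}(w)$.

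The differential $(\phi_{zz}-\phi_z^2)dz^2$ is the sum of the corresponding differential for $g_P$ and of the $(2,0)$-part of $\mathrm{Hess}(w)-dw\otimes dw$. The former is, up to a constant factor, the Schwarzian derivative of the uniformizing map of $\Omega_n$, and is bounded by the Kraus–Nehari theorem. The $g_P$-norm of (4.5) therefore has bounded mean square, and so too does $|\hat B|/t$. The result follows, since the normalized area forms of $g_P$, $\hat g$ and $S_n$ are uniformly comparable. $\square$

**4.3 - The second variation.** For a symmetric $2\times2$ matrix $X$, denote $X^*:=\mathrm{tr}(X)I-X$, so that
$$\det(X+X')=\det(X)+X^*\cdot X'+\det(X'),\qquad 2\det(X)=\mathrm{tr}(X)^2-|X|^2.$$
Denote $P:=2f_{33}+\mathrm{tr}(\theta)$. Substituting (4.2) into $k_t=J\det(B+C)$ yields
$$\begin{aligned}k_t-\det(B)=tP&+t^2\big(b^*\cdot\theta+\det(\theta)+2f_{33}\mathrm{tr}(b+\theta)+J'+\mathrm{tr}(C')\big)\\&+O\big(t^3(1+|b|^2)\big).\end{aligned}\tag{4.6}$$

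Let $X_i$ be the vector field over $FM$ which generates parallel transport along $e_i$. Let $V_j$ generate the rotation with $\dot e_3=e_j$ and $\dot e_j=-e_3$. The fields $U_i:=X_i+V_i$ generate the horospherical action of $\mathbb R^2$, for which $\mu$ is the only invariant probability measure [27]. Over the frame bundle of $S_n$, intrinsic parallel transport along $e_i$ is generated by
$$E_i=X_i+\sum_jB_{ij}V_j=U_i+t\sum_jb_{ij}V_j.$$
Since $E_i$ preserves volume, every smooth function $u$ over $FM$ satisfies
$$\langle U_iu\rangle_n=-t\sum_j\langle b_{ij}V_ju\rangle_n.\tag{4.7}$$

**Lemma 4.3.1**

*After extraction of a subsequence, there exists a symmetric matrix-valued function $\beta\in L^2(\mu)$ such that, for every continuous function $u$ over $FM$,*
$$\langle u\rangle_n\to\int u\,d\mu,\qquad\langle ub\rangle_n\to\int u\Big(\beta-\frac m2I\Big)d\mu.$$
*Furthermore, $\mathrm{tr}(\beta)=-P$, $U_1\beta_{2j}=U_2\beta_{1j}$ weakly, and $\int\det(\beta)d\mu=0$. In particular, $\|\beta\|=\|P\|=O_*(\lambda)$.*

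**Proof:** By (4.7) and Lemma 4.2.2, every weak limit of the means $\langle\cdot\rangle_n$ is horospherically invariant, and is thus equal to $\mu$. By Lemma 4.2.2 and the Cauchy–Schwarz inequality, every weak limit of $u\mapsto\langle ub\rangle_n$ has a density in $L^2(\mu)$. This defines $\beta$.

Since $k_t-\det(B)=-t(m+\mathrm{tr}(b))-t^2\det(b)$, the trace identity follows from (4.6). The Codazzi equation $E_1b_{2j}=E_2b_{1j}$ gives $\langle b_{2j}E_1u-b_{1j}E_2u\rangle_n=0$ for all smooth $u$. Since $t\langle|b|^2\rangle_n\to0$, the weak identity follows upon taking limits.

By rotational symmetry, the mean of $\beta$ is a multiple of $I$, and it vanishes because $\int P\,d\mu=0$. Consider now the spectral decomposition of $L^2(\mu)$ under $\mathbb R^2$, with parameter $\zeta$. By ergodicity, $\beta$ has no component at $\zeta=0$. The weak identity then shows that $\hat\beta_{ij}(\zeta)=\zeta_iw_j(\zeta)$ for some $w_1$ and $w_2$. By Plancherel's formula, $\int\beta_{11}\beta_{22}\,d\mu=\int\beta_{21}\beta_{12}\,d\mu$, as desired. $\square$

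We will use twice the matrix
$$Q_{ij}:=U_if_{j3}=\nabla_if_{j3}+f_{ij}-\delta_{ij}f_{33}.$$

**Lemma 4.3.2**

*Along this subsequence,*
$$\lim_{n\to\infty}\frac{\langle k_t-\det(B)\rangle_n}{t^2}=-\frac12\|\beta+\theta\|^2+O_*(\lambda).$$

**Proof:** Since $f$ is trace-free and divergence-free, $Q_{11}+Q_{22}=-\nabla_3f_{33}-3f_{33}$. By (4.1), $Q_{12}-Q_{21}=\lambda f_{33}$. Hence $P=U_1u_1+U_2u_2$, where
$$u_1:=-\tfrac12f_{13}+\tfrac1{2\lambda}f_{23},\qquad u_2:=-\tfrac12f_{23}-\tfrac1{2\lambda}f_{13}.$$
Denote $Z_{ij}:=2\delta_{ij}f_{33}-V_ju_i$. By (4.3), (4.6), (4.7) and Lemma 4.3.1, the limit exists and is equal to
$$\int\Big(\big(\beta-\tfrac m2I\big)\cdot(\theta^*+Z)+\det(\theta)\Big)d\mu+O_*(\lambda).$$
The entries of $Z$ are linear combinations, with bounded constant coefficients, of components of the trace-free tensor $f$. They therefore have zero mean, as does $\mathrm{tr}(\theta)$, so that the terms involving $m$ vanish. Furthermore, $\int\beta\cdot Z\,d\mu=O_*(\lambda)$. Since $\int\det(\beta)d\mu=0$, the limit is equal to $\int\det(\beta+\theta)d\mu+O_*(\lambda)$. The result follows, since $\mathrm{tr}(\beta+\theta)=-2f_{33}$. $\square$

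**Lemma 4.3.3**

*There exists a universal $\varepsilon_0>0$ such that $\|\beta+\theta\|\geqslant\varepsilon_0\lambda$ whenever $\lambda\geqslant1/\varepsilon_0$.*

**Proof:** By the weak identity of Lemma 4.3.1, $\int\beta^*\cdot Q\,d\mu=0$. We now compute modulo terms which are linear in $f$ and $\nabla f$ with universal coefficients. Modulo such terms, $U_i$ acts on $\theta$ as $\nabla_i$, and covariant derivatives of $f$ commute. Since $f$ is divergence-free,
$$\begin{aligned}\sum_iU_i\theta_{ij}&\equiv\tfrac12\Big(-\nabla_3\nabla_3f_{j3}-\sum_i\nabla_i\nabla_if_{j3}+\nabla_j\nabla_3f_{33}\Big)\\&\equiv\tfrac12(\nabla^*\nabla f)_{j3}+U_j\mathrm{tr}(\theta).\end{aligned}$$
Thus $\sum_iU_i\theta^*_{ij}\equiv-\frac12\lambda^2f_{j3}$. Integrating by parts yields
$$\int(\beta+\theta)^*\cdot Q\,d\mu=\frac{\lambda^2}2\int(f_{13}^2+f_{23}^2)d\mu+O_*(\lambda)=\frac{\lambda^2}{10}+O_*(\lambda).$$
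Since $\|Q\|=O_*(\lambda)$, the result follows by the Cauchy–Schwarz inequality. $\square$

**Proof of Theorem 4.1.1:** Only (3) remains. By Lemma 4.3.3, we may fix $\lambda$ so large that the limit in Lemma 4.3.2 is at most $-2$, whatever the sequences $(t_n)$ and $(c_n)$. By Lemma 4.3.1,
$$\frac{\mathrm{Area}_{h_t}(S_n)}{\mathrm{Area}_{h_0}(S_n)}=1-\frac t2\langle f_{33}\rangle_n+O(t^2)=1+o(t).$$
The Gauss–Bonnet theorem for $h_0$, together with (4.4), thus gives
$$2\pi e_{k_t,h_t}(c_n)=(1+o(t))\langle1-\det(B)\rangle_n=1-k_t+\langle k_t-\det(B)\rangle_n+o(t^2).$$
Every pair of sequences therefore has a subsequence along which $2\pi e_{k_t,h_t}(c_n)\leqslant1-k_t-2t^2+o(t^2)$. This proves (3). $\square$

## 5 - Asymptotic counting.

**5.1 - Proofs of the main results.** By Theorem 1.1 of [15], there exists $C$ such that, for large $g$, $\Pi$ has at most $(Cg)^{2g}$ conjugacy classes of surface subgroups of genus at most $g$. By (2.1), $\mathrm E_k(h)$ is finite. Every subgroup counted by $N_K^{\rm conj}(A)$ has genus $g$ satisfying $2g-2\leqslant\mathrm E_{k,K}(h)A$. Hence, for $1<K\leqslant\infty$,
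$$\limsup_{A\to\infty}\frac{\log N^{\rm conj}_K(A)}{A\log A}\leqslant\mathrm E_{k,K}(h),\tag{5.1}$$
where $K=\infty$ denotes the unrestricted count.

**Proof of Theorem 1.1.2:** Choose $K>1$. By Lemma 3.3.1, there exists $\rho_0>0$ such that $\rho(c)\leqslant\rho_0$ implies $\mathrm{QS}(c)\leqslant K$. Let $K_0$ be as in Theorem 3.1.2. Applying Theorem 2.1.2 to every $c_0\in\mathrm{QC}_*^+$ with $\mathrm{QS}(c_0)\leqslant K_0$ yields
$$\liminf_{A\to\infty}\frac{\log N_K^{\rm com}(A)}{A\log A}\geqslant\mathrm E_{k,K_0}(h)\geqslant\mathrm E_k^{\rm F}(h).$$
Since $N_K^{\rm com}\leqslant N_K^{\rm conj}$, (1.3) follows from this and (5.1).

Suppose now that $0<k<1$ and that $h$ has sectional curvature at most $-1$. If $h$ is hyperbolic then, by (2.1), $e(c)=(1-k)/2\pi$ for all $c$. Otherwise, Theorem 5.1.1 and Lemma 5.1.4 of [3] provide a sequence $(c_n)$ in $\mathrm{QC}_*^+$ such that $\mathrm{QS}(c_n)\to1$ and $\liminf e(c_n)>(1-k)/2\pi$. Thus $\mathrm E_k^{\rm F}(h)>(1-k)/2\pi$, as desired. $\square$

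**Proof of Theorem 1.1.1:** By Theorems 3.1.1 and 2.1.2, for every $c_0\in\mathrm{QC}_*^+$,
$$\liminf_{A\to\infty}\frac{\log N^{\rm com}(A)}{A\log A}\geqslant e(c_0).$$
Taking the supremum over $c_0$ and applying (5.1) yields (1.2). The last assertion follows from (2.1) when $h$ is hyperbolic. It follows from Theorem 1.1.2 and the inequality $\mathrm E_k(h)\geqslant\mathrm E^{\rm F}_k(h)$ when it is not. $\square$

**Proof of Theorem 1.2.1:** Apply Theorem 4.1.1 with $t:=(1-k)/m$. The metric $h_t$ has the required curvature and volume, and $2\pi\mathrm E_k(h_t)\leqslant1-k-t^2$. $\square$

**Remark 5.1.1.** Formulae (1.2) and (1.3) also hold, for any riemannian metric $h$, when $\mathrm A_{k,h}(\Gamma)$ is replaced by the least area in the homotopy class of $\Gamma$, as in [8]. Only the area estimate of Section 2.4 changes. Given $\Gamma$, take $\Gamma_0\subseteq\Gamma$, and lift to $S_0^L$ a map of almost least area representing $\Gamma$. Homotope this lift inside a fixed collar of $\ell/\langle\gamma\rangle$, so that it becomes homotopic, relative to this geodesic, to the map induced by $F_0$. The cost in area is independent of $L$, and is thus negligible compared with $\chi_L$. Using this map over $U/H$ gives the required bound on the least area of $\Gamma_H$. The rigidity theorem of Calegari–Marques–Neves therefore also holds for commensurability classes.

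## Bibliography.

[1] Ahlfors L., Weill G., A uniqueness theorem for Beltrami equations, *Proc. AMS*, **13**, 975–978, (1962)

[2] Al Assal F., Limits of asymptotically Fuchsian surfaces in a closed hyperbolic 3-manifold, arXiv:2309.02164

[3] Alvarez S., Lowe B., Smith G., Foliated Plateau problems and asymptotic counting of surface subgroups, arXiv:2212.13604

[4] Alvarez S., Lowe B., Smith G., Rigidity of the hyperbolic marked energy spectrum and entropy for $k$-surfaces, arXiv:2412.14389

[5] Besse A., *Einstein manifolds*, Springer-Verlag, (1987)

[6] Besson G., Courtois G., Gallot S., Entropies et rigidités des espaces localement symétriques de courbure strictement négative, *G.A.F.A.*, **5**, 731–799, (1995)

[7] Bonahon F., Bouts des variétés hyperboliques de dimension 3, *Ann. Math.*, **124**, 71–158, (1986)

[8] Calegari D., Marques F. C., Neves A., Counting minimal surfaces in negatively curved 3-manifolds, *Duke Math. J.*, **171**, 1615–1648, (2022)

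[9] Coornaert M., Delzant T., Papadopoulos A., *Géométrie et théorie des groupes*, Lecture Notes in Mathematics, **1441**, Springer-Verlag, (1990)

[10] Culler M., Shalen P., Varieties of group representations and splittings of 3-manifolds, *Ann. Math.*, **117**, 109–146, (1983)

[11] Epstein C. L., Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space, preprint, Princeton, (1984)

[12] Gitik R., Ping-pong on negatively curved groups, *J. Algebra*, **217**, 65–72, (1999)

[13] Han X. H., Rao Z., Wan J., Counting surface subgroups in cusped hyperbolic 3-manifolds, arXiv:2602.20098

[14] Kahn J., Marković V., Immersing almost geodesic surfaces in a closed hyperbolic three manifold, *Ann. Math.*, **175**, 1127–1190, (2012)

[15] Kahn J., Marković V., Counting essential surfaces in a closed hyperbolic three-manifold, *Geom. Topol.*, **16**, 601–624, (2012)

[16] Kahn J., Wright A., Nearly Fuchsian surface subgroups of finite covolume Kleinian groups, *Duke Math. J.*, **170**, 503–573, (2021), numbering as in arXiv:1809.07211

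[17] Krasnov K., Schlenker J.-M., On the renormalized volume of hyperbolic 3-manifolds, *Comm. Math. Phys.*, **279**, 637–668, (2008)

[18] Labourie F., Problèmes de Monge-Ampère, courbes holomorphes et laminations, *G.A.F.A.*, **7**, 496–534, (1997)

[19] Labourie F., Un lemme de Morse pour les surfaces convexes, *Inv. Math.*, **141**, 239–297, (2000)

[20] Liu Y., Marković V., Homology of curves and surfaces in closed hyperbolic 3-manifolds, *Duke Math. J.*, **164**, 2723–2808, (2015)

[21] Lowe B., Neves A., Minimal surface entropy and average area ratio, arXiv:2110.09451

[22] Marques F. C., Neves A., Conformal currents and the entropy of negatively curved three-manifolds, arXiv:2405.16302

[23] Müller T. W., Puchta J.-C., Character theory of symmetric groups and subgroup growth of surface groups, *J. London Math. Soc.*, **66**, 623–640, (2002)

[24] Sasaki S., On complete flat surfaces in hyperbolic 3-space, *Kodai Math. Sem. Rep.*, **25**, 449–457, (1973)

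[25] Scott P., Subgroups of surface groups are almost geometric, *J. London Math. Soc.*, **17**, 555–565, (1978)

[26] Smith G., Quaternions, Monge–Ampère structures and $k$-surfaces, arXiv:2210.02664

[27] Veech W. A., Unique ergodicity of horospherical flows, *Amer. J. Math.*, **99**, 827–859, (1977)
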